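\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\EE}{\mathbb{E}}

\title{The growth of reliability roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the roots of the all-terminal reliability polynomial of a
graph with $n$ vertices have modulus $O(\sqrt n\log n)$, and
$O(\sqrt n)$ if the graph is planar. The best bound known was $n-1$.
We also construct graphs with a root of modulus at least $n^{1/7}$.
Hence the largest modulus grows polynomially, with exponent between
$1/7$ and $1/2$.

Both proofs pass from a graph to an extension of it, whose effect is
read from the Tutte polynomial in two variables. For the upper bound we
apply the Hodge index inequality to the free extension of the cycle
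matroid.
\end{abstract}

\section{Introduction}

Suppose that the edges of a connected graph $G$ fail independently,
each with probability $q$. Multiple edges are allowed. The probability
that the surviving edges still connect all the vertices is a polynomial
$\Rel(G;q)$, and its complex zeros are the \emph{reliability roots} of
$G$. Let $\rho(n)$ be the supremum of their moduli over all connected
graphs with $n$ vertices. The problem is to find how fast $\rho(n)$
grows.

The problem has a convenient form in terms of the Tutte polynomial $T$.
Apart from $q=1$, the roots are the reciprocals of the zeros of
$T(G;1,y)$. So we are asking for the largest disk around $y=0$ in which
none of these polynomials vanishes.

Brown and Colbourn \cite{BC} conjectured in 1992 that $\rho(n)\le1$.
Wagner \cite{W} proved that the roots of series-parallel graphs obey
this bound, but Royle and Sokal \cite{RS} found roots of modulus about
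$1.04$. Brown and Mol \cite{BM} raised this to about $1.113$. They also
deduced from Huh's log-concavity theorem \cite{H} that
$$\rho(n)\le n-1 .$$
Much has been learnt recently about the roots inside or near the unit
disk \cite{BPR,Bu}, but we know of no improvement on either estimate in
the literature; in \cite{BPR} even the boundedness of $\rho$ is listed
as open. We prove that, for all large $n$,
$$ n^{1/7}\ \le\ \rho(n)\ \le\ 46\sqrt n\,(\log_2 n+3). $$
Thus the linear bound can be lowered by almost a square root, and it
cannot be lowered to a subpolynomial one. We do not determine the exact
exponent.

Our proofs share some features with the solution of the tennis ball problem by de
Mier and Noy \cite{MN}. The number they want is a value of the Tutte
polynomial on the line $x=1$, and it obeys no recurrence under free
extension. They keep the variable $x$, in which free extension is a
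linear operator, repeat one period of their construction, and
specialize only at the end. Our problem lies on the same line. For the
upper bound, their operator turns $T(1,0)$ into the beta invariant of
a free extension, where an inequality of Ardila, Denham and Huh
\cite{ADH} is available. For the lower bound, we use an extension that
moves the evaluation off the line $x=1$, and then repeat a period.

Section~\ref{sec:prel} collects the tools. The upper bound is
Theorem~\ref{th:up} in Section~\ref{sec:main}, and the lower bound is
Theorem~\ref{th:low} in Section~\ref{sec:low}. The last section lists
what remains open.

\section{Preliminaries}\label{sec:prel}

Let $G=(V,E)$ have $n$ vertices, and give each edge $e$ a variable
$y_e$. Put
$$ Z(G)=\sum_{A}(-1)^{|A|-n+1}\prod_{e\in A}(1-y_e), $$
where $A$ runs over the edge sets such that $(V,A)$ is connected. We
write $Z(G;y)$ when all the variables equal $y$. For connected $G$ we
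have $Z(G;y)=(1-y)^{n-1}T(G;1,y)$ and
\begin{equation}\label{eq:rel}
\Rel(G;q)=(-1)^{n-1}q^{|E|}Z(G;1/q).
\end{equation}
Loops do not affect $\Rel$, so we discard them from the graph under
study. The number $\mu(G)=Z(G;0)$ is positive if $G$ is connected and
loopless, and zero otherwise.

A \emph{bundle} is the set of all edges joining two adjacent vertices.
Replacing a bundle by one edge does not change $\mu$. For a bundle $P$,
$$ Z(G)=Z(G\setminus P)+\Big(1-\prod_{e\in P}y_e\Big)Z(G/P), $$
and in particular $\mu(G)=\mu(G\setminus P)+\mu(G/P)$. This defines a
\emph{random reduction} of a connected loopless graph. Select a bundle
$P$ of the current graph $G$ by any rule. Contract it with probability
$\mu(G/P)/\mu(G)$, and delete it otherwise. Continue until one vertex
is left. The contracted bundles $P_1,\dots,P_{n-1}$ are disjoint sets
of edges, and induction gives, whatever the rule,
\begin{equation}\label{eq:red}
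\frac{Z(G)}{\mu(G)}=\EE\prod_{i=1}^{n-1}\Big(1-\prod_{e\in P_i}y_e\Big).
\end{equation}

For a matroid $M$, put $\mu(M)=T(M;1,0)$, and let $\beta(M)$ be the
coefficient of $x$ in $T(M;x,y)$. Recall that $\beta=1$ for a single
coloop, and that a matroid with at least two elements has $\beta>0$ if
it is connected and $\beta=0$ if not. For a graph we use the cycle
matroid, with the convention that $\beta=0$ if the graph is
disconnected. Greene and Zaslavsky \cite{GZ} proved the following for
loopless graphs. For any vertex $o$, the number of acyclic orientations
with $o$ as the only source is $\mu(G)$. If $v$ is adjacent to $o$, the
number of these having $v$ as the only sink is $\beta(G)$.

If $G$ is simple and connected and $e$ is not a bridge, then
\begin{equation}\label{eq:nbc}
\mu(G/e)\le (n-1)\,\mu(G\setminus e).
\end{equation}
To see this, order the edges with $e$ last. There are $\mu(G)$ spanning
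trees containing no broken circuit, and those avoiding $e$ are the
$\mu(G\setminus e)$ such trees of $G\setminus e$. Removing $e$ from any
of the other $\mu(G/e)$ leaves a face of the broken circuit complex of
$G\setminus e$. This complex is pure \cite{Bj}, so the face is obtained
from one of its facets by removing one of $n-1$ edges.

Let $M+c$ be the free extension of $M$ by a new element $c$. The
operator used in \cite{MN} is
$$ T(M+c;x,y)=\frac{x}{x-1}\,T(M;x,y)+\Big(y-\frac{x}{x-1}\Big)T(M;1,y). $$
Setting $y=0$ and extracting the coefficient of $x$ gives, for nonempty
$M$,
\begin{equation}\label{eq:free}
\beta(M+c)=\mu(M).
\end{equation}

Finally, let $N$ be a connected matroid of rank at least $3$. Consider
the real vector space generated by symbols $x_F$, one for each nonempty
proper flat $F$, subject to the relations saying that
$\alpha=\sum_{F\ni i}x_F$ does not depend on the element $i$. It
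carries a linear form and a symmetric bilinear form such that
\begin{align*}
\langle x_F\rangle&=\beta(N|F)\,\beta(N/F),\\
x_F\cdot x_{F'}&=\beta(N|F)\,\beta((N|F')/F)\,\beta(N/F')
   \qquad\text{if }F\subsetneq F',
\end{align*}
and $x_F\cdot x_{F'}=0$ if $F$ and $F'$ are incomparable. Up to sign,
these are the Chern--Schwartz--MacPherson cycles of dimensions $1$ and
$2$ \cite{LRS}. Every vector $D$ satisfies
\begin{equation}\label{eq:hodge}
\beta(N)\,(D\cdot D)\le\langle D\rangle^2 .
\end{equation}
Indeed, by \cite[Theorem 1.1]{ADH} the numbers $\beta(N)$,
$\langle D\rangle$ and $D\cdot D$ are the degrees of $\delta^k$,
$\delta^{k-1}D$ and $\delta^{k-2}D^2$ on the conormal fan of $N$. Here
$k$ is the dimension of the fan and $\delta$ is a convex class. The fan
satisfies the Hodge--Riemann relations \cite[Section 5]{ADH}, and
$\delta$ is a limit of strictly convex classes, so (\ref{eq:hodge}) is
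the Hodge index inequality.

\section{Main result}\label{sec:main}

For small $y$, the product in (\ref{eq:red}) is close to $(1-y)^Y$,
where $Y$ is the number of contracted bundles that consist of one edge.
We show that $Y$ is concentrated, so that the expectation cannot
vanish. This is done by bounding a correlation matrix from both sides,
in the manner of spectral independence \cite{ALO}, and then steering
the reduction so as to obtain a martingale with small increments, much
as in \cite{PP}.

Let $\Gamma$ be a connected simple graph with $h\ge2$ vertices, and let
$M$ be its cycle matroid. For distinct edges $e,f$ put
$$ p_e=\frac{\mu(\Gamma/e)}{\mu(\Gamma)},\qquad
   p_{ef}=\frac{\mu(\Gamma/e/f)}{\mu(\Gamma)} . $$
Loops created by a contraction are kept, so $p_{ef}=0$ if $e$ and $f$
lie in a triangle. Let $C$ be the symmetric matrix with entries
$C_{ee}=p_e(1-p_e)$ and $C_{ef}=p_{ef}-p_ep_f$. We write $C\preceq C'$
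when $C'-C$ is positive semidefinite.

\subsection*{Counting acyclic orientations}

For an edge $e$, define
$$ \nu_e=\frac1{\mu(\Gamma)}\sum_F\beta((M|F)/e)\,\mu(M/F), $$
where $F$ runs over the flats of $M$, the ground set included, that
contain a circuit through $e$. We first prove that
\begin{equation}\label{eq:ent}
\nu_e\le p_e\log_2(1/p_e).
\end{equation}

Let $J$ be a connected loopless graph with a vertex $o$. Put $H=J-o$,
and let $A$ be the set of neighbours of $o$. The acyclic orientations
of $J$ with only source $o$ correspond to the acyclic orientations of
$H$ with all sources in $A$; call them \emph{admissible}. We decompose
them in two ways.

Fix $v\in A$, and let $X$ be the set of vertices of $H$ from which $v$
can be reached, including $v$. On $X\cup\{o\}$ the orientation has only
source $o$ and only sink $v$, and all other edges meeting this set
leave it. Hence the number of admissible orientations giving a
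prescribed set $X\ni v$ is
$$ b_X=\beta(J[X\cup\{o\}])\,\mu(J_X), $$
where $J_X$ is obtained by shrinking $X\cup\{o\}$ to a vertex and
removing loops. Every admissible orientation has $X=\{v\}$ for some
$v$. Taking $J=\Gamma$, we find $\sum_{e\ni o}p_e\ge1$ for each vertex
$o$, and so
\begin{equation}\label{eq:sum}
\sum_e p_e\ge h/2 .
\end{equation}

The second decomposition is that of \cite{GZ}. Order $A$ linearly. Take
the least vertex of $A$, and remove from $H$ the block of all vertices
that can be reached from it. Repeat with the least remaining vertex of
$A$, and so on. This gives a partition $\pi$ of $V(H)$ into blocks that
meet $A$. The least vertex of $A$ in a block is its only source, and
edges between blocks point from the later block to the earlier one. So
a given $\pi$ arises from exactly
$$ m(\pi)=\prod_{B\in\pi}\mu(H[B]) $$
admissible orientations.

Now let $U\subseteq A$, and choose the order so that $U$ comes first.
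Count the pairs formed by an admissible orientation and a vertex
$v\in U$ that cannot be reached from a smaller vertex of $U$. In the
first decomposition the condition says that $v=\min(X\cap U)$. In the
second it says that $v$ is the source of a block. Therefore
\begin{equation}\label{eq:two}
\sum_{X\cap U\ne\emptyset}b_X
 =\sum_\pi m(\pi)\,\#\{B\in\pi: B\cap U\neq\emptyset\}.
\end{equation}

We apply this to $J=\Gamma/e$, where $e=st$ is contracted to $o$. Then
$A=A_s\cup A_t$, where $A_s$ and $A_t$ are the sets of neighbours of
$s$ and $t$ in $H$. If a flat $F$ contributes to $\nu_e$, then
$(M|F)/e$ is connected and has an edge at $o$. So $F$ is the edge set
of $\Gamma[X\cup\{s,t\}]$ for a set $X$ with $H[X]$ connected, and its
contribution is $b_X$. Such a flat has a circuit through $e$ exactly
when $X$ meets both $A_s$ and $A_t$. Let $k(\pi)$ be the number of
blocks of $\pi$ that meet both sets. Adding (\ref{eq:two}) for $U=A_s$
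and $U=A_t$, and subtracting it for $U=A$, we get the second of the
identities
$$ \mu(\Gamma/e)=\sum_\pi m(\pi),\quad
   \mu(\Gamma)\,\nu_e=\sum_\pi m(\pi)k(\pi),\quad
   \mu(\Gamma)=\sum_\pi m(\pi)2^{k(\pi)} . $$
The first is clear. For the third, take an acyclic orientation of
$\Gamma$ with only source $s$, and let $W$ be the set of vertices of
$H$ that can be reached from $t$. Given $W$, the orientation amounts to
an acyclic orientation of $H[W]$ with all sources in $A_t$, together
with one of $H-W$ with all sources in $A_s$. Decompose both into
blocks. The result is a partition $\pi$ in which every block is
assigned to one of the sets $A_s,A_t$ that it meets, and there are
$2^{k(\pi)}$ assignments.

For a random partition chosen with weights $m(\pi)$, the identities say
that $\EE\,k=\nu_e/p_e$ and $\EE\,2^k=1/p_e$. Jensen's inequality now
gives (\ref{eq:ent}).

\subsection*{The correlation matrix}

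Suppose that $\Gamma$ has no bridges. We prove that
\begin{equation}\label{eq:upper}
C\preceq\diag\big(p_e\log_2(1/p_e)\big).
\end{equation}
Attaching a pendant edge changes none of the numbers $p_e,p_{ef}$. So
we may assume that $M$ has rank at least $3$; below, $e$ and $f$ denote
original edges. Let $N=M+c$, and write $\mu=\mu(\Gamma)$. By
(\ref{eq:free}) we have $\beta(N)=\mu>0$, and $\beta(N/F)=\mu(M/F)$ for
every proper flat $F$ of $M$. The other proper flats of $N$ contain $c$
as a coloop.

Let $D_e$ be the sum of the $x_F$ over the proper flats $F\ni e$ of $N$
such that $e$ is a coloop of $N|F$. Among these flats, only $F=\{e\}$
has $\beta(N|F)\ne0$. Hence
$$ \langle D_e\rangle=\mu p_e . $$

Next we expand $D_e\cdot D_f$ for $e\neq f$. A term
$x_F\cdot x_{F'}$ with $F\subsetneq F'$ vanishes unless $F=\{e\}$ and
$F'=\{e,f\}$, in which case it equals $\mu p_{ef}$. Note that $\{e,f\}$
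is a flat unless $e$ and $f$ lie in a triangle, and then $p_{ef}=0$.
The terms with $F\supsetneq F'$ give the same amount. If $F=F'$, then
both $e$ and $f$ are coloops of $N|F$. Choose $j\notin F$ and multiply
the relation $\sum_{K\ni e}x_K=\sum_{K\ni j}x_K$ by $x_F$. This gives
$$ x_F\cdot x_F=-\sum_{K\ne F,\ e\in K,\ j\notin K}x_F\cdot x_K . $$
The terms with $K\supsetneq F$ vanish since $\beta(N|F)=0$. Those with
$K\subsetneq F$ vanish unless $K=\{e\}$ and $F=\{e,f\}$. So the terms
with $F=F'$ add up to $-\mu p_{ef}$, and
$$ D_e\cdot D_f=\mu p_{ef}. $$

For the square, write $D_e=\alpha-R_e$. Here $R_e$ is the sum of the
$x_K$ over the proper flats $K$ containing a circuit through $e$. To
compute $x_F\cdot\alpha$, expand $\alpha$ at an element outside $F$.
For $F$ occurring in $D_e$ the result is zero unless $F=\{e\}$. In that
case we expand at $c$, and only the flat $\{e,c\}$ contributes. By
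deletion and contraction of $c$ in $N/e$,
$$ D_e\cdot\alpha=\beta(N/\{e,c\})=\mu(M/e)-\beta(M/e). $$
No flat occurring in $R_e$ is contained in one occurring in $D_e$. So
$D_e\cdot R_e$ is the sum of the $x_{\{e\}}\cdot x_K$ with $K$
occurring in $R_e$, and the flats $K\ni c$ contribute nothing. What
remains is the sum defining $\mu\nu_e$, without the term $\beta(M/e)$
that comes from the ground set. Therefore
$$ D_e\cdot D_e=\mu(p_e-\nu_e). $$
Inequality (\ref{eq:hodge}) for $D=\sum_e z_eD_e$ now reads
$z^{\mathsf T}Cz\le\sum_e\nu_ez_e^2$, and (\ref{eq:upper}) follows from
(\ref{eq:ent}).

A bound from below comes from the random reduction of $\Gamma$, run
with any fixed rule. Let $\xi_e$ be the indicator of the event that
$\{e\}$ is a contracted bundle, and let $\tau_{ef}$ be the probability
that $\{e,f\}$ is one. The coefficients of $y_e$ and $y_ey_f$ in
$Z(\Gamma)/\mu$ are $-p_e$ and $p_{ef}$. Comparing with (\ref{eq:red})
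gives
$$ p_e=\EE\,\xi_e,\qquad p_{ef}=\EE\,\xi_e\xi_f-\tau_{ef}. $$
Thus $C$ is a covariance matrix minus the matrix with off-diagonal
entries $\tau_{ef}$. Putting $\tau_e=\sum_{f\ne e}\tau_{ef}$, we obtain
\begin{equation}\label{eq:lower}
C\succeq-\diag(\tau_e).
\end{equation}
The contracted bundles are disjoint and there are $h-1$ of them, so
\begin{equation}\label{eq:tau}
\tau_e\le1-p_e,\qquad \sum_e\tau_e\le2h,\qquad \sum_ep_e\le h .
\end{equation}

\subsection*{A bundle of small influence}

Let $G$ be a connected loopless graph, and let $\Gamma$ be its
underlying simple graph, whose edges we identify with the bundles of
$G$. Put $a_e=1$ if the bundle $e$ is a single edge, and $a_e=0$
otherwise. Define
$$ \lambda(G)=\sum_e a_ep_e . $$
Two bundles that lie in a triangle with $e$ merge when $e$ is
contracted. Since $p_{ef}=0$ for them, we have
$$ \lambda(G/e)=\sum_{f\ne e}\frac{a_fp_{ef}}{p_e},\qquad
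   \lambda(G\setminus e)=\sum_{f\ne e}\frac{a_f(p_f-p_{ef})}{1-p_e}, $$
the second formula being for $e$ not a bridge of $\Gamma$. In that case
put $\Delta_e=a_e+\lambda(G/e)-\lambda(G\setminus e)$. Direct
substitution gives $p_e(1-p_e)\Delta_e=(Ca)_e$ and
\begin{equation}\label{eq:mart}
\begin{aligned}
a_e+\lambda(G/e)-\lambda(G)&=(1-p_e)\Delta_e,\\
\lambda(G\setminus e)-\lambda(G)&=-p_e\Delta_e .
\end{aligned}
\end{equation}
If $e$ is a bridge, then $p_e=1$ and $\lambda(G)=a_e+\lambda(G/e)$, and
we put $\Delta_e=0$.

Suppose that $\Gamma$ has at most $dh/2$ edges, where $d\geq1$, and let
$L=\log_2d+3$. We claim that some bundle $e$ satisfies
\begin{equation}\label{eq:good}
(1-p_e)\Delta_e^2\le 8L^2,\qquad \Delta_e^2\le 8hL^2 .
\end{equation}
A bridge will do, so assume that there are none. By (\ref{eq:nbc}) we
have $1-p_e\ge1/h$, so only the first inequality needs proof.

Put $w_e=p_e\log_2(1/p_e)+\tau_e>0$ and $v_e=w_e/(1-p_e)$. By
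(\ref{eq:upper}) and (\ref{eq:lower}), the symmetric matrix with
entries $C_{ef}/\sqrt{w_ew_f}$ has norm at most $1$. Applying it to the
vector with entries $a_e\sqrt{w_e}$, we get
\begin{equation}\label{eq:norm}
\sum_e\frac{p_e^2}{v_e}\,(1-p_e)\Delta_e^2
 =\sum_e\frac{(Ca)_e^2}{w_e}\le\sum_ew_e .
\end{equation}
Let $S=\sum_e p_e$, so that $h/2\le S\le h$ by (\ref{eq:sum}) and
(\ref{eq:tau}). Concavity of the logarithm gives
$$ \sum_ew_e\le S\log_2\frac{dh}{2S}+2h\le h(L-1). $$
If $p_e\le1/2$, then $v_e\le2w_e$. If $p_e>1/2$, then
$\log_2(1/p_e)\le2(1-p_e)$ and $\tau_e\le1-p_e$, so
$v_e\le2p_e+1\le4p_e$. Hence $\sum_e v_e\le2h(L+1)$, and by the
Cauchy--Schwarz inequality
$$ \sum_e\frac{p_e^2}{v_e}\ge\frac{S^2}{\sum_ev_e}\ge\frac{h}{8(L+1)} . $$
Comparing with (\ref{eq:norm}), the least value of $(1-p_e)\Delta_e^2$
is at most $8(L^2-1)$. This proves the claim.

\subsection*{The zero-free disk}

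Fix a connected loopless graph $G$ with $n$ vertices, and a number
$d\ge1$ such that every simple minor of $G$ has average degree at most
$d$. We assume $n\ge6$, since the bound of \cite{BM} covers smaller
graphs. Put $\sigma=\sqrt{8n}\,L$. Run the random reduction, always
selecting a bundle that satisfies (\ref{eq:good}).

Let $G'$ be a graph that can occur in the reduction, with $h$ vertices.
Let $Y(G')$ be the number of one-edge bundles contracted from $G'$
onwards. We show by induction on the number of edges that, for
$\varepsilon=\pm1/\sigma$,
\begin{equation}\label{eq:mgf}
\EE\exp\big(\varepsilon(Y(G')-\lambda(G'))\big)\le\exp\big(4(h-1)/n\big).
\end{equation}
This is trivial for $h=1$. Otherwise let $p$ and $\Delta$ belong to the
selected bundle. By (\ref{eq:mart}) and the induction hypothesis, it is
enough to check that
$$ p\exp\big(\varepsilon(1-p)\Delta\big)\exp(-4/n)
   +(1-p)\exp(-\varepsilon p\Delta)\le1 . $$
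We have $|\varepsilon\Delta|\le1$ by (\ref{eq:good}), and
$\exp(z)\le1+z+z^2$ for real $|z|\le1$. So, without the factor
$\exp(-4/n)$, the left-hand side would be at most
$$ 1+\varepsilon^2p(1-p)\Delta^2\le1+p/n . $$
That factor lowers it by at least $p\exp(-1)(1-\exp(-4/n))$, which
exceeds $p/n$ for $n\ge6$. This proves (\ref{eq:mgf}). In particular,
for $Y=Y(G)$ and $\lambda=\lambda(G)$,
$$ \EE\exp\big(|Y-\lambda|/\sigma\big)\le2\exp(4)<110 . $$

Now let $y$ be a complex number with $|y|\le1/(16\sigma)$. By
(\ref{eq:red}),
$$ Z(G;y)=\mu(G)\,(1-y)^{\lambda}\;\EE\exp(\Omega), $$
where
$$ \Omega=(Y-\lambda)\log(1-y)+\sum_{|P_i|\ge2}\log\big(1-y^{|P_i|}\big). $$
Since $|\log(1-z)|\le2|z|$ for $|z|\le1/2$, and $L\ge3$, we have
$$ |\Omega|\le\frac{|Y-\lambda|}{8\sigma}+2n|y|^2
   \le\frac{|Y-\lambda|}{8\sigma}+\frac1{9216}. $$
Jensen's inequality gives
$\EE\exp|\Omega|\le110^{1/8}\exp(1/9216)<2$. Hence
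$$ |\EE\exp(\Omega)-1|\le\EE\exp|\Omega|-1<1, $$
and $Z(G;y)\ne0$. As $16\sqrt8<46$, equation (\ref{eq:rel}) yields our
main theorem.

\begin{theorem}\label{th:up}
Let $G$ be a connected graph with $n\ge2$ vertices, multiple edges
allowed. Suppose that every simple minor of $G$ has average degree at
most $d$. Then every root of $\Rel(G;q)$ satisfies
$$ |q|<46\sqrt n\,(\log_2d+3). $$
In particular, $\rho(n)\le46\sqrt n\,(\log_2n+3)$.
\end{theorem}

For planar graphs one can take $d=6$, and the bound is below
$257\sqrt n$. More generally, it is $O(\sqrt n)$ whenever the
underlying simple graphs exclude a fixed minor.

\section{A lower bound}\label{sec:low}

We now build graphs with large roots by repeating one substitution.
Amplification by repeated substitution goes back to Moore and Shannon
\cite{MS}. Series-parallel gadgets and added universal vertices were
used for chromatic roots by Sokal \cite{S}, and the link between
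reliability roots and unstable iteration is developed in \cite{BPR}.

Put $u_e=1-y_e$. Call an edge \emph{ordinary} if $y_e=y$, and
\emph{thick} if $y_e=0$. Two reductions follow from the definition of
$Z$. Parallel edges can be replaced by one edge whose variable $y_e$ is
the product of theirs. A path of $\ell$ edges with a common value $u$,
whose inner vertices have degree $2$, can be replaced by one edge with
value $u/\ell$, at the cost of a factor $\ell u^{\ell-1}$.

So six ordinary edges in series simulate an edge with $u_e=(1-y)/6$.
Parallel thick paths of lengths $i+1,\dots,j$ simulate an edge with
$y_e=i/j$, for any integers $0<i<j$. The factors that appear do not
vanish for $|y|<1$.

Given a graph $\Theta$, let $\Theta^+$ be obtained by joining a new
vertex to every vertex of $\Theta$ with a thick edge. Then
\begin{equation}\label{eq:cone}
Z(\Theta^+)=\sum_{A\subseteq E(\Theta)}(-1)^{\operatorname{null}(A)}
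 \prod_{e\in A}u_e ,
\end{equation}
where $\operatorname{null}(A)$ is the nullity of $A$. Indeed, each
component of $A$ must be joined to the new vertex, and a component with
$k$ vertices contributes $\sum_{i\ge1}\binom ki(-1)^{i-1}=1$. If
$\Theta$ has rank $r$ and all $u_e$ equal $u$, the right-hand side is
$u^rT(\Theta;1+1/u,1-u)$. We have therefore left the line $x=1$, on
which series-parallel graphs have no zeros with $|y|<1$.

Suppose that $\Theta$ has two terminals. Split the sum (\ref{eq:cone})
as $Z'+Z''$, where $Z'$ collects the sets $A$ that join the terminals,
and put $g=Z'/Z''$. A single edge has $g=u_e$. Under series composition
$Z'$ and $Z'+Z''$ are multiplicative, and under parallel composition so
are $Z''$ and $Z''-Z'$. The two compositions thus give, respectively,
$$ g=\frac{g_1g_2}{1+g_1+g_2},\qquad 1-g=(1-g_1)(1-g_2). $$

Let $\gamma=\frac56\left(\frac{48}{47}\right)^8$. This rational number
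lies in $(0,1)$, since $(47/48)^8>1-8/48$. Let $\Theta_0$ be an edge
with $u_e=(1-y)/6$. Let $\Theta_{j+1}$ be the parallel composition of
an edge with $y_e=\gamma$ and eight branches, each made of two copies
of $\Theta_j$ in series. Then $\Theta_j$ has $O(16^j)$ edges. Its ratio
$g_j$ is a rational function of $y$, and $g_{j+1}=\varphi(g_j)$, where
$$ \varphi(g)=1-\gamma\Big(1-\frac{g^2}{1+2g}\Big)^8 . $$
At $g=1/6$ the inner fraction has value $1/48$ and derivative $7/32$.
Therefore
$$ \varphi(1/6)=\frac16,\qquad
   \varphi'(1/6)=\frac56\cdot\frac{48}{47}\cdot8\cdot\frac7{32}
   =\frac{70}{47}. $$
Writing $\kappa=70/47$, we obtain $g_j(0)=1/6$ and
$g_j'(0)=-\kappa^j/6$.

By Landau's theorem there is an absolute constant $R$ with the
following property. If $g$ is holomorphic for $|y|<\eta$, omits the
values $-1$ and $-3$, and has $g(0)=1/6$, then $\eta|g'(0)|\le R$. Take
$\eta=7R\kappa^{-j}$, with $j$ so large that $\eta<1$. Then $g_j$ takes
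one of the values $-1,-3,\infty$ at some point $y_0$ with $|y_0|<\eta$.

Adding to $\Theta_j$ an edge with value $u$ between its terminals turns
(\ref{eq:cone}) into $Z'+Z''+u(Z''-Z')$. With no edge, with $u=1/2$ and
with $u=1$, we get respectively
$$ Z'+Z'',\qquad \tfrac12(Z'+3Z''),\qquad 2Z'' . $$
One of these three polynomials vanishes at $y_0$. Take the
corresponding graph, add the new vertex, and only then replace the
weighted edges by their simulations. The result is a connected loopless
graph with $O(16^j)$ vertices, all of whose edges are ordinary or
thick. Its polynomial $Z$ vanishes at $y_0$ and is positive at $0$.

It remains to replace every thick edge by $k$ parallel ordinary edges.
This adds no vertices and changes $y_e=0$ into $y_e=y^k$. As
$k\to\infty$, the polynomials converge locally uniformly in $|y|<1$ to
the previous one. By Hurwitz's theorem, for large $k$ we obtain a graph
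$G$ such that $Z(G;y)$ has a zero with $0<|y|<\eta$. By (\ref{eq:rel}),
$G$ has a reliability root of modulus greater than $\kappa^j/(7R)$.

Pendant edges can be added without losing roots, so $\rho$ is
nondecreasing. Since $\kappa^7>16$, we arrive at the following
statement.

\begin{theorem}\label{th:low}
There is a constant $c_0>0$ such that $\rho(n)\ge c_0n^{\theta}$ for
all $n\ge2$, where $\theta=\log(70/47)/\log16$. In particular,
$\rho(n)\ge n^{1/7}$ for all sufficiently large $n$.
\end{theorem}

\section{Concluding Remarks}

The exponent $1/7$ comes from one convenient period, and we have not
tried to optimize it. We do not know whether $\log\rho(n)/\log n$ has a
limit. By the two theorems, all its limit points lie in $[1/7,1/2]$.

The graphs of Section~\ref{sec:low} become series-parallel when one
vertex is removed, so they have treewidth at most $3$. Polynomial
growth therefore starts immediately beyond the class covered by
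Wagner's theorem. These graphs are not planar, and we do not know
whether the roots of planar graphs are bounded.

Finally, the bound $C\preceq\diag(\nu_e)$ was obtained by a computation
with flats that makes no use of vertices. The graph structure enters
through (\ref{eq:ent}) and (\ref{eq:sum}). It would be interesting to
know whether (\ref{eq:ent}) holds for every simple matroid.

\begin{thebibliography}{99}

\bibitem{ALO} N. Anari, K. Liu and S. Oveis Gharan, Spectral
independence in high-dimensional expanders and applications to the
hardcore model, \emph{Proc. FOCS} (2020), 1319--1330.

\bibitem{ADH} F. Ardila, G. Denham and J. Huh, Lagrangian geometry of
matroids, \emph{J. Amer. Math. Soc.} 36 (2023), 727--794.

\bibitem{BPR} F. Bencs, C. Piombi and G. Regts, On the complex zeros
and the computational complexity of approximating the reliability
polynomial, arXiv:2512.11504.

\bibitem{Bj} A. Bj\"orner, The homology and shellability of matroids
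and geometric lattices, in \emph{Matroid Applications}, Cambridge Univ.
Press, 1992, 226--283.

\bibitem{BC} J. I. Brown and C. J. Colbourn, Roots of the reliability
polynomial, \emph{SIAM J. Discrete Math.} 5 (1992), 571--585.

\bibitem{BM} J. I. Brown and L. Mol, On the roots of all-terminal
reliability polynomials, \emph{Discrete Math.} 340 (2017), 1287--1299.

\bibitem{Bu} P. Buys, Density of reliability roots of simple graphs in
the unit disk, arXiv:2604.07541.

\bibitem{GZ} C. Greene and T. Zaslavsky, On the interpretation of
Whitney numbers through arrangements of hyperplanes, zonotopes,
non-Radon partitions, and orientations of graphs, \emph{Trans. Amer.
Math. Soc.} 280 (1983), 97--126.

\bibitem{H} J. Huh, $h$-vectors of matroids and logarithmic concavity,
\emph{Adv. Math.} 270 (2015), 49--59.

\bibitem{LRS} L. L\'opez de Medrano, F. Rinc\'on and K. Shaw,
Chern--Schwartz--MacPherson cycles of matroids, \emph{Proc. London
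Math. Soc.} 120 (2020), 1--27.

\bibitem{MN} A. de Mier and M. Noy, A solution to the tennis ball
problem, arXiv:math/0311242.

\bibitem{MS} E. F. Moore and C. E. Shannon, Reliable circuits using
less reliable relays, \emph{J. Franklin Inst.} 262 (1956), 191--208 and
281--297.

\bibitem{PP} R. Pemantle and Y. Peres, Concentration of Lipschitz
functionals of determinantal and other strong Rayleigh measures,
\emph{Combin. Probab. Comput.} 23 (2014), 140--160.

\bibitem{RS} G. Royle and A. D. Sokal, The Brown--Colbourn conjecture
on zeros of reliability polynomials is false, \emph{J. Combin. Theory
Ser. B} 91 (2004), 345--360.

\bibitem{S} A. D. Sokal, Chromatic roots are dense in the whole complex
plane, \emph{Combin. Probab. Comput.} 13 (2004), 221--261.

\bibitem{W} D. G. Wagner, Zeros of reliability polynomials and
$f$-vectors of matroids, \emph{Combin. Probab. Comput.} 9 (2000),
167--190.

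\end{thebibliography}

\end{document}
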